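\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Liouville systems with arbitrary coupling]{Liouville systems with arbitrary symmetric coupling: compactness and balanced trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A priori estimates for mean field Liouville systems with large parameters have been known for certain Cartan matrices and for a special class of nonnegative matrices. We prove them for every real symmetric matrix, with any number of components and arbitrary conical singularities. Blow-up can occur only when the parameter lies in an explicit closed set, which is contained in countably many real algebraic hypersurfaces. As in the work of Cui, Nie and Yang on affine Toda systems, we follow the local mass along the Pohozaev quadric through the successive stages of bubbling. No classification of bubbles is needed, because the lengths of the necks between them are Lagrange multipliers for the total mass. As an application, the blow-up values of Onsager's vortex equation form a discrete set for any finite list of intensities. Without singularities, we also obtain solutions for every noncritical parameter on tori and on all surfaces of sufficiently large genus.
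\end{abstract}
\maketitle

\section{Introduction and main results}

Systems of Liouville equations describe the equilibria of several interacting species on a surface. They appear in the statistical mechanics of vortices, in chemotaxis, in self-dual gauge theories and in the geometry of holomorphic curves, see \cite{CK,CSW,JLW,SW}. Let $(M,g)$ be a closed connected oriented surface of area one and let $I=\{1,\dots,n\}$. The mean field form of the system is
\begin{equation}\label{sys}
\Delta_g u_i+\sum_{j\in I}a_{ij}\rho_j\left(\frac{H_je^{u_j}}{\int_MH_je^{u_j}\dd V_g}-1\right)=0,\qquad \int_Mu_i\dd V_g=0,\qquad i\in I,
\end{equation}
for $u\in H^1(M)^n$. Here $A=(a_{ij})$ is a real symmetric matrix and $\rho\in\R^n_+:=(0,\infty)^n$. The weights are
\[
H_i=h_i\exp\Big(-4\pi\sum_{p\in\cS}\alpha_{p,i}G(\cdot,p)\Big),
\]
where $h_i\in C^1(M)$ is positive, $\cS\subset M$ is finite, $\alpha_{p,i}>-1$, and $G$ is the Green function of $-\Delta_g$ with mean zero. We set $\one=(1,\dots,1)$ and $\mu_p=\one+(\alpha_{p,i})_{i\in I}$. Symmetrizable matrices, such as Cartan matrices of finite or affine type, reduce to symmetric ones by rescaling the $\rho_j$.

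The basic question about \eqref{sys} is for which $\rho$ its solutions are bounded a priori. The Leray--Schauder degree cannot be defined without such a bound. For $n=1$ and $A=(1)$, the work of Brezis--Merle \cite{BM}, Li--Shafrir \cite{LS} and Bartolucci--Tarantello \cite{BT} gives a bound outside a discrete set of $\rho$, and Chen--Lin \cite{CL} computed the degree of the regular equation. For systems, bounds that hold for generic $\rho$ of arbitrary size have to our knowledge been confined to two families of matrices.

The first family consists of integrable systems. It includes the Toda systems of types $\mathbf A_n$, $\mathbf B_n$, $\mathbf C_n$ and $\mathbf G_2$ \cite{JLW,LWZ,LWYZ,LYZ}, the sinh-Gordon and Tzitz\'eica equations \cite{JWYZ,JY1}, and the affine Toda systems of types $\mathbf A$ and $\mathbf C^t$ \cite{CNY}. Recently Nie \cite{Nie} determined the local masses of constant-coefficient Toda systems for all simple Lie algebras, and Lee--Li--Wei--Yang--Zhang \cite{LLWYZ1,LLWYZ2} computed the degree for $\mathrm{SU}(3)$. The second family was found by Lin--Zhang \cite{LZ}, and singular sources were added by Gu--Zhang \cite{GZ}. There $A$ is nonnegative, irreducible and invertible, and its inverse $(a^{ij})$ satisfies
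\[
a^{ii}\le0,\qquad a^{ij}\ge0\ \ (i\ne j),\qquad \sum_{j}a^{ij}\ge0 .
\]
These conditions force all components to blow up at the same scale.

For other matrices one knows that the local mass $\sigma\in\R^n$ at a blow-up point satisfies the Pohozaev identity
\begin{equation}\label{Q}
Q_\mu(\sigma):=\sigma\cdot A\sigma-4\mu\cdot\sigma=0,
\end{equation}
where $\mu=\mu_p$ at $p\in\cS$ and $\mu=\one$ elsewhere. This is enough to treat the subcritical range \cite{Ba,SW}. But the bubbles are not classified, and their masses need not be quantized: they can vary continuously on the quadric \eqref{Q}, see \cite{CSW,PT}. Sums of two points of the quadric may already fill an open set. It has therefore remained open whether \eqref{sys} is compact for generic $\rho$ when $A$ is arbitrary. The purpose of this article is to prove that it is.

We start from the idea of Cui--Nie--Yang \cite{CNY}, which builds on \cite{LYZ}. They follow the local mass outwards from the innermost bubble. It starts at $0$, stays on the quadric, and changes at each stage only in the coordinates that take part in the current bubble. If only the $i$-th coordinate changes and $a_{ii}\neq0$, the step is the reflection
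\[
(\mathfrak R_i\sigma)_i=\sigma_i+\frac{2}{a_{ii}}\big(2\mu_i-(A\sigma)_i\big),\qquad (\mathfrak R_i\sigma)_j=\sigma_j\quad(j\ne i).
\]
For affine Cartan matrices, they use the classification of Toda bubbles to express the other steps through these reflections. This produces a set of possible masses that is generated from $0$ by algebraic rules. For general $A$ we must allow every step along the quadric. In exchange, we record how long the neck between two consecutive steps is.

To state the rules, take a finite tree with root $o$ and at least one edge. Write $v^-$ for the parent of a vertex $v\neq o$, and $v'\succeq v$ if $v'$ is $v$ or a descendant of $v$. For each $p\in\cS$, mark with $p$ the edges of a path, possibly empty, that starts at $o$. No edge receives two marks. Put $\mu_v=\mu_p$ if the edge $v^-v$ has the mark $p$, and $\mu_v=\one$ if it has none. Give each vertex a mass $\beta_v\in[0,\infty)^n$ and a height $w_v\in(-\infty,0]^n$, give each edge $v^-v$ a length $\ell_v>0$, and set $\sigma_v=\sum_{v'\succeq v}\beta_{v'}$. We call these data a \emph{balanced tree} if
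\begin{enumerate}
\item[(B1)] $\sigma_v\ne0$ and $Q_{\mu_v}(\sigma_v)=0$ for every $v\ne o$;
\item[(B2)] $w_v-w_{v^-}=\ell_v(A\sigma_v-2\mu_v)$ for every $v\ne o$;
\item[(B3)] $\beta_{v,i}\,w_{v,i}=0$ for every vertex $v$ and every $i\in I$.
\end{enumerate}
The \emph{total mass} of the tree is $2\pi\sigma_o$. We define
\[
\Gamma=\Gamma_A(\alpha)=\{\rho\in\R^n_+\mid \rho\text{ is the total mass of a balanced tree}\}.
\]
This set depends only on $A$ and the numbers $\alpha_{p,i}$. Our first result says that it contains all blow-up parameters.

\begin{theorem}\label{T1}
Let $A$ be any real symmetric matrix and let $\mathcal K$ be a compact subset of $\R^n_+\setminus\Gamma$. There is a constant $C$ such that every solution of \eqref{sys} with $\rho\in\mathcal K$ satisfies
\[
|u_i(x)|\le C\qquad\text{for all } x\in M,\ i\in I .
\]
The constant is uniform when the functions $\log h_i$ range over a bounded subset of $C^1(M)$ and $g$ ranges over a $C^\infty$-compact set of metrics.
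\end{theorem}

The second result says that $\Gamma$ is small.

\begin{theorem}\label{T2}
\emph{(a)} For every real symmetric $A$, the set $\Gamma$ is closed in $\R^n_+$ and is a countable union of semialgebraic sets of dimension at most $n-1$. Each of these sets meets every ray from the origin in finitely many points. In particular, $\R^n_+\setminus\Gamma$ is open, dense and of full measure.

\emph{(b)} Suppose that $A$ is positive semidefinite, or that $a_{ij}\ge0$ for all $i,j$, or that $a_{ij}\le0$ for all $i\ne j$. Then every bounded part of $\Gamma$ is covered by finitely many of these sets.
\end{theorem}

\begin{rmk}
For $A=(1)$, the set $\Gamma$ consists of the positive numbers $8\pi(N+\sum_{p\in R}\mu_p)$ with $N\ge0$ an integer and $R\subseteq\cS$. This is the classical critical set, so codimension one cannot be improved. We do not claim that blow-up occurs at every point of $\Gamma$. For Cartan matrices, integrability excludes some balanced trees, and the results quoted above are sharper where they apply. We do not know whether (b) holds for every symmetric matrix.
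\end{rmk}

The reason for Theorem \ref{T2} is that (B2) and (B3) are Lagrange multiplier equations. They say that the masses $(\beta_v)$ form a critical point of the total mass under the constraints (B1), with the lengths $\ell_v$ as multipliers. The main obstacle in Theorem \ref{T1} is that a general system may have arbitrarily small bubbles, and its necks may carry mass. The limit of a blow-up sequence is therefore only a measure on a tree. We show that it can be replaced by a finitely supported one with the same total mass.

Several ingredients have precedents besides \cite{CNY}. Lin--Zhang \cite{LZ} compare the heights of the bubbles at different blow-up points, which is the case of (B2) in which every edge starts at the root. Bubble trees with Pohozaev identities at the nodes and relations among peak values appear for the Lane--Emden equation in \cite{WWWZ}. The semialgebraic Sard argument is in the spirit of \cite{KOS}. Along an edge, our limit behaves like a particle bouncing in a cone, as in \cite{Sch}, and Proposition \ref{finite} is an analogue of Sinai's bound on the number of collisions \cite{Si}.

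By Theorem \ref{T1}, the Leray--Schauder degree $d_\rho$ of \eqref{sys} is defined for all $\rho\in\R^n_+\setminus\Gamma$. We do not compute it in general, but symmetry gives the following information.

\begin{theorem}\label{T3}
Let $A$ be any real symmetric matrix, $\cS=\emptyset$ and $\rho\in\R^n_+\setminus\Gamma$. Let $M$ have genus $\kappa\ge1$. If a power $m$ of a prime $q$ divides $\kappa-1$ and
\begin{equation}\label{large}
8\pi m>\max_{i\in I}\sum_{j\in I}\max\{a_{ij},0\}\,\rho_j,
\end{equation}
with $m>1$, then $d_\rho\equiv1\pmod q$. On a torus, $d_\rho=1$. Consequently \eqref{sys} has a solution, for all $g$ and $h_i$, when $\kappa=1$ and for all but finitely many other values of $\kappa$.
\end{theorem}

An important non-integrable example is Onsager's mean field equation for point vortices with intensities $\gamma_j\in\R\setminus\{0\}$ in proportions $P_j>0$, see \cite{ES,ORS}:
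\begin{equation}\label{ons}
\Delta_g\psi+\lambda\sum_{j\in I}P_j\gamma_j\left(\frac{h_je^{\gamma_j\psi}}{\int_Mh_je^{\gamma_j\psi}\dd V_g}-1\right)=0,\qquad\int_M\psi\dd V_g=0 .
\end{equation}
Its blow-up analysis was begun by Ohtsuka--Ricciardi--Suzuki \cite{ORS}. The intensities $(1,-1)$ and $(1,-2)$ give the sinh-Gordon and Tzitz\'eica equations. For other pairs there are partial compactness results \cite{JY2} and examples of bubble towers \cite{PR}. We can treat any finite list of intensities.

\begin{theorem}\label{T4}
There is a set $\Lambda\subset(0,\infty)$, depending only on the $\gamma_j$ and $P_j$ and having finitely many points in each bounded interval, such that the solutions of \eqref{ons} are uniformly bounded for $\lambda$ in any compact subset of $(0,\infty)\setminus\Lambda$. If $M$ is a torus, then \eqref{ons} has a solution for every $\lambda\in(0,\infty)\setminus\Lambda$.
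\end{theorem}

Section \ref{S2} contains the two analytic tools, a selection process and the Pohozaev identity. Section \ref{S3} studies the set $\Gamma$ and proves Theorem \ref{T2}. Theorem \ref{T1} is proved in Section \ref{S4}, and Theorems \ref{T3} and \ref{T4} in Section \ref{S5}.

For $z\in\R^n$ we write $|z|=\sum_i|z_i|$, and inequalities between vectors are meant componentwise. The distance on $M$ is $d$, and $B(x,r)$ is a geodesic ball. Constants $c,C>0$ may change from line to line, and we pass to subsequences without relabelling.

\section{Selection process and Pohozaev identity}\label{S2}

In this section and in Section \ref{S4}, $u^k$ solves \eqref{sys} with data $g_k,h^k,\rho^k$ such that
\begin{equation}\label{data}
g_k\to g\ \text{ in } C^\infty,\qquad \|\log h_i^k\|_{C^1}\le C,\qquad\rho^k\to\rho\in\R^n_+ .
\end{equation}
We omit the index $k$ from the metric, the Green function and the weights. Uniformly in $k$,
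\begin{equation}\label{green}
|2\pi G(x,y)+\log d(x,y)|\le C,\qquad|\nabla_xG(x,y)|\le \frac{C}{d(x,y)},
\end{equation}
and in isothermal charts of a fixed size the function $2\pi G(z,z')+\log|z-z'|$ is bounded in $C^1$. Define densities $f^k_i$ and constants $c_i^k$ by
\[
f_i^k=\frac{\rho_i^kH_ie^{u_i^k}}{\int_MH_ie^{u_i^k}\dd V}=H_ie^{u_i^k-c_i^k}.
\]
Then \eqref{sys} becomes
\begin{equation}\label{rep}
u^k(x)=A\int_MG(x,y)f^k(y)\dd V(y),\qquad\int_Mf^k\dd V=\rho^k .
\end{equation}
Since $\alpha_{p,i}>-1$, the weights $H_i$ are bounded in $L^\theta$ for some $\theta>1$. By the Moser--Trudinger inequality and elliptic regularity, each $u^k$ is continuous on $M$ and of class $C^1$ outside $\cS$. For fixed $k$ and $p\in\cS$, it follows that $d(x,p)^2|f^k(x)|\to0$ as $x\to p$.

The next proposition is a version of the selection process of \cite{LWZ}. We give a proof that makes no use of the signs of the $a_{ij}$.

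\begin{proposition}\label{select}
There are nonempty finite sets $\Sigma_k\supseteq\cS$ of bounded cardinality such that $d_k:=\dist(\cdot,\Sigma_k)$ satisfies
\begin{equation}\label{harnack}
d_k^2\,|f^k|\le C\qquad\text{on } M\setminus\Sigma_k .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $r\le\operatorname{diam}M$, that $B(x,r)$ does not meet $\cS$, and that $r^2|f^k|\le b$ on $B(x,r)$. Split the integral below into $B(x,r)$ and its complement. By \eqref{green} we get, for $y\in B(x,r/2)$,
\begin{equation}\label{grad}
\int_M|\nabla_yG(y,\cdot)|\,|f^k|\dd V\le\frac{C(1+b)}{r},\qquad\text{hence}\qquad|\nabla\log f_i^k(y)|\le\frac{C(1+b)}r .
\end{equation}

Fix $L\ge2$, to be chosen below. Start from the set $\Sigma$ consisting of $\cS$ and one further point. If the maximum of $\dist(\cdot,\Sigma)^2|f^k|$ exceeds $L^2$, add a maximum point $x$ to $\Sigma$ and repeat.

When $x$ is chosen, the radius $r=|f^k(x)|^{-1/2}$ satisfies $Lr<\dist(x,\Sigma)$, and maximality gives $r^2|f^k|\le4$ on $B(x,r)$. By \eqref{grad},
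\[
C_1^{-1}\le r^2|f^k|\le C_1\qquad\text{on } B(x,r/2),
\]
where $C_1\ge1$ does not depend on $L$ or $k$. Thus $|f^k|$ has integral at least $c$ over this ball.

Suppose that the ball $B(x',r'/2)$ of a later point meets $B(x,r/2)$. Then $r\le C_1r'$, and so $Lr'<d(x,x')\le C_1r'$. With $L=2C_1$ this is impossible. The balls are then disjoint, and the process stops after a bounded number of steps.
\end{proof}

\begin{proposition}\label{poho}
Let $x_k\in M$ and $r_k\to0$. Assume either that $x_k=p\in\cS$ for all $k$, and put $\mu=\mu_p$, or that $\dist(x_k,\cS)/r_k\to\infty$, and put $\mu=\one$. If
\begin{equation}\label{fast}
\frac1{2\pi}\int_{B(x_k,tr_k)}f^k\dd V\to\sigma\qquad\text{for every } t>0,
\end{equation}
then $Q_\mu(\sigma)=0$.
\end{proposition}

\begin{proof}
Let $z$ be an isothermal coordinate centered at $x_k$. Let $X=\chi(|z|/r_k)\,z$, viewed as a vector field, where $\chi$ is smooth, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. The integral of $\dv(f_i^kX)$ over $M$ vanishes. There is no contribution from $p$, since $d(\cdot,p)^2f_i^k$ tends to zero there. We sum over $i$ and use \eqref{rep} and the symmetry of $A$ and $G$. This gives
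\begin{equation}\label{virial}
\sum_i\int_M(\dv X+X\log H_i)f_i^k\dd V+\frac12\iint\Phi(x,y)\,f^k(x)\cdot Af^k(y)\dd V(x)\dd V(y)=0,
\end{equation}
where $\Phi(x,y)=X_xG(x,y)+X_yG(x,y)$. Fubini's theorem applies for each fixed $k$, by the first estimate in \eqref{grad} and because $X$ vanishes at $x_k$.

The function $\dv X+X\log H_i$ is uniformly bounded, vanishes outside $\{|z|\le2r_k\}$, and equals $2\mu_i+o(1)$ on $\{|z|\le r_k\}$. By \eqref{fast}, the first term of \eqref{virial} tends to $4\pi\mu\cdot\sigma$.

When both points lie in $\{|z|\le3r_k\}$,
\[
\Phi(z,z')=-\frac1{2\pi}\frac{(X(z)-X(z'))\cdot(z-z')}{|z-z'|^2}+O(r_k).
\]
Together with \eqref{green}, this shows that $\Phi$ is uniformly bounded on $M\times M$. Fix $\varepsilon\in(0,1)$. Let $D=\{|z|\le\varepsilon r_k\}$ and let $E$ be the complement of $\{|z|\le2r_k\}$ in $M$. Then $\Phi=-\frac1{2\pi}+o(1)$ on $D\times D$, $\Phi=O(\varepsilon)$ on $D\times E$ and $E\times D$, and $\Phi=0$ on $E\times E$. By \eqref{fast}, the mass outside $D\cup E$ tends to zero. Since $\varepsilon$ is arbitrary, the second term of \eqref{virial} tends to $-\pi\sigma\cdot A\sigma$. This proves the proposition.
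\end{proof}

\section{Properties of the set $\Gamma$ and finite representation}\label{S3}

This section does not use the differential equation. We first bound the dimension of $\Gamma$. We then show that the set does not grow when mass is allowed to spread along the edges of the tree.

\subsection{The dimension of $\Gamma$}
The \emph{type} of a balanced tree consists of the rooted tree, its marks, and the sets $J_v=\{i\mid\beta_{v,i}>0\}$. There are finitely many types with a given number of edges. Let $\Gamma_{\mathbf t}\subseteq\Gamma$ be the set of total masses in $\R^n_+$ of balanced trees of type $\mathbf t$.

We use three standard facts \cite[Chapter 2]{BCR}. Linear images of semialgebraic sets are semialgebraic. A semialgebraic set is a finite union of connected smooth submanifolds. A semialgebraic subset of $\R^n$ with empty interior has dimension at most $n-1$, and lies in the zero set of a nonzero polynomial.

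\begin{proposition}\label{sard}
Every balanced tree with total mass $\rho$ satisfies
\begin{equation}\label{length}
-w_o\cdot\rho=4\pi\sum_{v\ne o}\ell_v\,\mu_v\cdot\sigma_v>0 .
\end{equation}
Each $\Gamma_{\mathbf t}$ is semialgebraic, meets every ray from the origin in a finite set, and has dimension at most $n-1$.
\end{proposition}

\begin{proof}
For arbitrary vectors $b_v\in\R^n$, summation by parts and (B2) give
\begin{equation}\label{parts}
\sum_vw_v\cdot b_v=w_o\cdot\sum_vb_v+\sum_{v\ne o}\ell_v\,(A\sigma_v-2\mu_v)\cdot\sum_{v'\succeq v}b_{v'} .
\end{equation}
Take $b_v=\beta_v$. The left side vanishes by (B3), and $(A\sigma_v-2\mu_v)\cdot\sigma_v=2\mu_v\cdot\sigma_v>0$ by (B1). This proves \eqref{length}.

The data $(\beta,w,\ell)$ of the balanced trees of type $\mathbf t$ form a semialgebraic set $Z$, on which the total mass $\rho$ is a linear function. So $\Gamma_{\mathbf t}$ is semialgebraic. Consider a $C^1$ curve in $Z$, and take $b_v=\dot\beta_v$ in \eqref{parts}. The left side vanishes, because $w_{v,i}=0$ for $i\in J_v$ and $\dot\beta_{v,i}=0$ for $i\notin J_v$. Moreover,
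\[
2(A\sigma_v-2\mu_v)\cdot\dot\sigma_v=\frac{\mathrm d}{\mathrm dt}Q_{\mu_v}(\sigma_v)=0 .
\]
Hence $w_o\cdot\dot\rho=0$ along the curve.

Fix $\rho^0\in\R^n_+$, and let $Z'$ be the part of $Z$ where $\rho=\lambda\rho^0$ for some $\lambda>0$. Along a $C^1$ curve in $Z'$ we have $\dot\lambda\,w_o\cdot\rho^0=0$, so $\dot\lambda=0$ by \eqref{length}. Since $Z'$ is a finite union of connected manifolds, $\lambda$ takes finitely many values on it. Thus $\Gamma_{\mathbf t}$ meets every ray in a finite set, and in particular has empty interior.
\end{proof}

\subsection{The finite representation}
A \emph{marked tree} is a metric tree $\cT$ made of finitely many compact segments, with a root $o$ and, for each $p\in\cS$, a path starting at $o$. These paths may be trivial, and they meet only at $o$. We put $\mu=\mu_p$ on the path of $p$ and $\mu=\one$ elsewhere.

Remove from $\cT$ the root, the leaves, the points of ramification and the ends of the marked paths. What remains is a finite union of open intervals, which we call \emph{branches}. On each of them $\mu$ is constant. A prime denotes the derivative with respect to the distance $s$ from the root. We write $\cT_\tau$ for the set of points whose path to $o$ contains $\tau$.

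\begin{definition}
Let $\nu=(\nu_i)_{i\in I}$ be finite nonnegative measures on a marked tree $\cT$, not all concentrated at $o$, and put $\sigma(\tau)=\nu(\cT_\tau)$. We call $\nu$ a \emph{balanced measure} if there is a Lipschitz map $w:\cT\to\R^n$ such that
\begin{enumerate}
\item[(M1)] $Q_\mu(\sigma)=0$ almost everywhere on each branch;
\item[(M2)] $w'=A\sigma-2\mu$ almost everywhere on each branch;
\item[(M3)] $w\le0$ on $\cT$, and $w_i=0$ on the support of $\nu_i$ for each $i$.
\end{enumerate}
An open interval $O$ in a branch is \emph{simple} if, for each $i\in I$, either $\nu_i(O)=0$ or $w_i\equiv0$ on $O$.
\end{definition}

A balanced tree defines the balanced measure $\sum_v\beta_v\delta_v$, with $w$ affine on each edge. The next two lemmas go in the opposite direction.

\begin{lemma}\label{nochatter}
For every balanced measure, each branch can be cut at finitely many points into simple intervals.
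\end{lemma}

\begin{proof}
Subintervals of a simple interval are simple. By compactness, it is therefore enough to fix a point $s_0$ in the closure of the branch and one side of it within the branch, and to find a simple interval adjacent to $s_0$ on that side. Write $s=s_0\pm t$ with $t>0$.

Let $m(t)\ge0$ be the $\nu$-measure of the open interval between $s_0$ and $s$, so that $m(0+)=0$. Let $\sigma_0$ be the limit of $\sigma$ at $s_0$ from the chosen side, and put $V=A\sigma_0-2\mu$. Then $Q_\mu(\sigma_0)=0$, and for almost every $t$,
\[
\sigma=\sigma_0\mp m,\qquad\frac{\mathrm dw}{\mathrm dt}=\pm V-Am .
\]
Let $J$ be the set of $i$ such that $m_i(t)>0$ for all $t>0$. We restrict to $t$ so small that $m_i(t)=0$ for $i\notin J$.

If $i\in J$, then by (M3) the zeros of $w_i$ accumulate at $t=0$. So $w_i$ and its one-sided derivative $\pm V_i$ vanish there. It follows that $m\cdot V=0$. Now (M1) gives
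\[
0=Q_\mu(\sigma_0\mp m)-Q_\mu(\sigma_0)=\mp2\,m\cdot V+m\cdot Am=m\cdot Am .
\]
Hence $m\cdot\frac{\mathrm dw}{\mathrm dt}=0$ almost everywhere. Integrating by parts and using (M3), we obtain
\[
m(t)\cdot w(t)=\int_{(0,t)}w\cdot\mathrm d\nu+\int_0^tm\cdot\frac{\mathrm dw}{\mathrm dt}=0 .
\]
Every term $m_i(t)w_i(t)$ is nonpositive, so every term is zero. Thus $w_i(t)=0$ for all $i\in J$ and all small $t$, as required.
\end{proof}

\begin{lemma}\label{average}
Suppose that the branches of a balanced measure $\nu$ are cut into a total of $N$ simple intervals. Then $2\pi\nu(\cT)$ is the total mass of a balanced tree with at most $N$ edges.
\end{lemma}

\begin{proof}
We take the intervals as edges, their ends as vertices, and the values of $w$ at the vertices as heights. Let $O=(s_1,s_2)$ be one of the intervals. Put $J=\{i\mid\nu_i(O)>0\}$, and let $\bar\sigma$ be the mean of $\sigma$ over $O$.

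On $O$, the vector $\bar\sigma-\sigma$ is supported in $J$. For $i\in J$ we have $w_i\equiv0$ on $O$. Hence $(A\sigma-2\mu)_i=0$ almost everywhere on $O$, and also $(A\bar\sigma-2\mu)_i=0$. Therefore
\[
Q_\mu(\bar\sigma)-Q_\mu(\sigma)=(\bar\sigma-\sigma)\cdot\big((A\bar\sigma-2\mu)+(A\sigma-2\mu)\big)=0,
\]
so $Q_\mu(\bar\sigma)=0$. By (M2), $w(s_2)-w(s_1)=(s_2-s_1)(A\bar\sigma-2\mu)$.

Replace the restriction of $\nu$ to $O$ by the mass $\sigma(s_1+)-\bar\sigma$ at $s_1$ and the mass $\bar\sigma-\sigma(s_2-)$ at $s_2$. Both vectors are nonnegative, since $\sigma$ is nonincreasing, and their sum is $\nu(O)$. Both are supported in $J$, and $w_i(s_1)=w_i(s_2)=0$ for $i\in J$. After doing this on every interval, the mass beyond the edge $O$ is $\bar\sigma$, and the total mass is unchanged.

Finally, delete the edges with $\bar\sigma=0$; no mass lies beyond them. At least one edge remains, because $\nu$ is not concentrated at $o$. The result satisfies (B1)--(B3).
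\end{proof}

\subsection{Closedness and local finiteness}
If $\sigma\ge0$ is nonzero and $Q_\mu(\sigma)=0$, then $4\mu\cdot\sigma\le C|\sigma|^2$. So there is $c_0=c_0(A,\alpha)>0$ such that every balanced tree satisfies
\begin{equation}\label{gap}
|\sigma_v|\ge c_0\qquad\text{for all } v\ne o .
\end{equation}
A balanced tree with total mass $\rho$ thus has at most $|\rho|/(2\pi c_0)$ leaves. Its number of branches is bounded in terms of $|\rho|$, although a branch may consist of many edges.

\begin{proposition}\label{closed}
The set $\Gamma$ is closed in $\R^n_+$.
\end{proposition}

\begin{proof}
Let $\rho^k\in\Gamma$ tend to $\rho\in\R^n_+$. Choose corresponding balanced trees, and regard them as balanced measures $\nu^k$ on marked trees $\cT^k$, with maps $w^k$. Conditions (B1)--(B3) are preserved when all lengths and heights are multiplied by the same positive number. So we may assume that $\cT^k$ has total length one. The maps $w^k$ are uniformly Lipschitz by (M2). They are uniformly bounded by \eqref{length}, since $w^k(o)\le0$ and $\rho^k_i\ge c$.

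Along a subsequence, the branches and marks of all the $\cT^k$ are arranged in the same way, and the length of each branch converges. Let $\cT$ be the marked tree with the limiting lengths, in which branches of length zero are contracted. Map $\cT^k$ onto $\cT$, affinely on each branch. Along a further subsequence, the images of $\nu^k$ converge weakly to a measure $\nu$ with $2\pi\nu(\cT)=\rho$, and the $w^k$ converge uniformly to a Lipschitz map $w\le0$.

The functions $\sigma^k$ converge to $\sigma$ at every point of a branch that is not an atom of $\nu$. This gives (M1) and (M2). The identity $\int w^k\cdot\mathrm d\nu^k=0$ passes to the limit and gives (M3). By \eqref{gap}, $|\sigma|\ge c_0$ almost everywhere on $\cT$, which has length one. So $\nu$ is not concentrated at $o$, and it is a balanced measure. Lemmas \ref{nochatter} and \ref{average} show that $\rho\in\Gamma$.
\end{proof}

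\begin{proposition}\label{finite}
Let $A$ be as in Theorem \ref{T2}(b) and let $R>0$. There is $N$ such that every $\rho\in\Gamma$ with $|\rho|\le R$ is the total mass of a balanced tree with at most $N$ edges.
\end{proposition}

\begin{proof}
Let $\nu$ be the finitely supported measure of a balanced tree with total mass $\rho$. By Lemma \ref{average}, it suffices to cut each branch into a bounded number of simple intervals. Constants in this proof depend only on $A$, $\alpha$ and $R$.

Suppose first that all $a_{ij}\ge0$. Since $\sigma$ is nonincreasing, each $w_i$ is concave on a branch. As $w_i\le0$, its zero set there is convex. Cutting at the ends of these $n$ sets gives at most $2n+1$ simple intervals.

In the other two cases, every nonempty $J\subseteq I$ has one of the following properties:
\begin{enumerate}
\item[(i)] $z\cdot Az\ge c|z|^2$ for all $z\ge0$ supported in $J$;
\item[(ii)] $Az\le0$ for some nonzero $z\ge0$ supported in $J$.
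\end{enumerate}
Indeed, if (i) fails, then $z\cdot Az\le0$ for some nonzero $z\ge0$ supported in $J$. If $A$ is positive semidefinite, this implies $Az=0$. If the off-diagonal entries are nonpositive, then the least eigenvalue of $(a_{ij})_{i,j\in J}$ is nonpositive, and it has a nonnegative eigenvector by the Perron--Frobenius theorem. Extended by zero, this vector satisfies (ii).

Let $O$ be an open interval in a branch with $\nu_i(O)=0$ for all $i\notin J$. We prove by induction on the cardinality of $J$ that $O$ can be cut into a bounded number of simple intervals. For $J=\emptyset$ the interval is already simple, and $J=I$ is the case we need. Call an open interval $O'\subseteq O$ \emph{complete} if $\nu_i(O')>0$ for all $i\in J$. We claim that
\begin{equation}\label{complete}
|\nu(O)|\le C|\nu(O')|\qquad\text{for every complete } O'.
\end{equation}

For $i\in J$, the function $w_i$ attains its maximum $0$ inside $O'$. So $w_i'$ takes both a nonnegative and a nonpositive value there. Its oscillation on $O'$ is at most $C|\nu(O')|$ by (M2). Hence
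\begin{equation}\label{slope}
|w_i'|\le C|\nu(O')|\qquad\text{on } O',\quad i\in J .
\end{equation}
In case (i), fix a point of $O'$ that is not an atom, and evaluate $\sigma$ and $w'$ there. Let $m$ be the measure of the part of $O$ on either side of this point. With the appropriate sign, $Q_\mu(\sigma\pm m)=Q_\mu(\sigma)=0$. Thus
\[
c|m|^2\le m\cdot Am=2|m\cdot w'|\le C|m|\,|\nu(O')| .
\]
Adding the resulting bounds for the two sides gives \eqref{complete}. In case (ii),
\[
z\cdot w'=Az\cdot\sigma-2z\cdot\mu\le-2z\cdot\mu<0 .
\]
So \eqref{slope} gives $|\nu(O')|\ge c$, and \eqref{complete} follows from $|\nu(O)|\le R$.

Let $t_0$ be the lower end of $O$. As long as it exists, let $t_{j+1}$ be the first point $t\in O$ such that $\nu_i((t_j,t])>0$ for all $i\in J$. The intervals $(t_0,t_2),(t_2,t_4),\dots$ are disjoint and complete. By \eqref{complete}, the number of points $t_j$ is bounded. Each open interval into which they cut $O$ has zero $\nu_i$-measure for some $i\in J$. The induction hypothesis applies to each of these intervals, which finishes the proof.
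\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The set $\Gamma$ is the union of the countably many sets $\Gamma_{\mathbf t}$. Part (a) follows from Propositions \ref{sard} and \ref{closed}, and part (b) from Proposition \ref{finite}.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

Let $u^k$ be solutions with data satisfying \eqref{data}, and suppose that
\[
T_k:=\max_{i\in I}\|u_i^k\|_{L^\infty(M)}\to\infty .
\]
We have to show that $\rho\in\Gamma$. We do so by measuring logarithms of distances in units of $T_k$, which turns $M$ into a marked tree and $f^k$ into a balanced measure. The argument has five steps.

\medskip
\noindent\textbf{Step 1.} We construct the tree. Jensen's inequality and the definition of $T_k$ give $-C\le c_i^k\le T_k+C$. We may therefore assume that $c^k/T_k\to\xi\in\R^n$. We also have $\|f^k\|_{L^\theta}\le Ce^{T_k}$. By H\"older's inequality, we can fix $K>0$ so large that
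\begin{equation}\label{tiny}
\sup_{x\in M}\int_{B(x,e^{-KT_k})}\big(1+|\log d(x,y)|\big)\,|f^k(y)|\dd V(y)\to0 .
\end{equation}
Define
\[
L_k(r)=\min\big\{K,\ T_k^{-1}\log^+(1/r)\big\},\qquad L_k(0)=K .
\]
This function is nonincreasing, and it changes by $O(1/T_k)$ when $r$ is multiplied by a fixed factor.

Let $\Sigma_k=\{x_k^1,\dots,x_k^N\}$ be given by Proposition \ref{select}. We may assume that $N$ is constant, that each $p\in\cS$ has a fixed index, and that the limits
\[
s_{ab}=\lim_{k\to\infty}L_k\big(d(x_k^a,x_k^b)\big)
\]
exist. The triangle inequality gives $s_{ac}\ge\min\{s_{ab},s_{bc}\}$. Take the segments $\{a\}\times[0,K]$, $1\le a\le N$, and identify $(a,s)$ with $(b,s)$ whenever $s\le s_{ab}$. The result is a metric tree $\cT$ with root $o=(a,0)$. The paths from $o$ to two points of $\cT$ have a common part of length
\[
(a,s)\wedge(b,s'):=\min\{s,s',s_{ab}\} .
\]
This is a continuous function on $\cT\times\cT$. If $p\in\cS$ has index $a$, we mark the segment $\{a\}\times[0,K]$ with $p$ and write $\hat p=(a,K)$. Different marked segments meet only at $o$.

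For $x\in M$, let $x_k^a$ be the nearest point of $\Sigma_k$ with the least index, and set
\[
\pi_k(x)=\big(a,L_k(d_k(x))\big)\in\cT .
\]
Let $\nu^k$ be the image of $\frac1{2\pi}f^k\dd V$ under $\pi_k$. We may assume that $\nu^k\to\nu$ weakly. Then $2\pi\nu(\cT)=\rho$.

Let $x_k^a$ and $x_k^b$ be the points of $\Sigma_k$ chosen for $x$ and $y$. By the triangle inequality, each of the numbers
\[
\max\{d(x,y),d_k(x)\}\qquad\text{and}\qquad\max\{d_k(x),d_k(y),d(x_k^a,x_k^b)\}
\]
is at most four times the other. Hence, uniformly in $x,y\in M$,
\begin{equation}\label{ultra}
L_k\big(\max\{d(x,y),d_k(x)\}\big)=\pi_k(x)\wedge\pi_k(y)+o(1).
\end{equation}

\medskip
\noindent\textbf{Step 2.} We find the limit of $u^k/T_k$. By \eqref{green},
\[
\big|2\pi G(x,y)-T_kL_k\big(\max\{d(x,y),d_k(x)\}\big)\big|\le C+\log^+\frac{d_k(x)}{d(x,y)}+\log^+\frac{e^{-KT_k}}{d(x,y)} .
\]
The integral of the right side against $|f^k(y)|\dd V(y)$ is bounded uniformly in $x$ and $k$. For the last term this is \eqref{tiny}. The middle term is at most $\log2$ outside $B(x,d_k(x)/2)$, and inside this ball $|f^k|\le Cd_k(x)^{-2}$ by \eqref{harnack}. From \eqref{rep}, \eqref{ultra} and the weak convergence of $\nu^k$ we obtain, uniformly on $M$,
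\begin{equation}\label{pot}
\frac{u^k(x)}{T_k}=U(\pi_k(x))+o(1),\qquad\text{where}\quad U(\tau)=A\int_{\cT}\tau\wedge\tau'\dd\nu(\tau') .
\end{equation}
By the definition of $T_k$, the map $U$ is not identically zero. So $\nu$ is not concentrated at $o$.

\medskip
\noindent\textbf{Step 3.} We verify (M2) and (M3). For $\tau=(a,s)$, define
\[
w(\tau)=U(\tau)-\xi-2s\one-2\sum_{p\in\cS}(\tau\wedge\hat p)(\mu_p-\one).
\]
The derivative of $\tau\wedge\tau'$ in $\tau$ is $1$ if $\tau'\in\cT_\tau$ and $0$ otherwise, for almost every $\tau$. Hence $w$ is Lipschitz and satisfies (M2).

Suppose that $d_k(x)\ge e^{-KT_k}$. For $p\in\cS$ we have $d(x,p)\ge d_k(x)$, so \eqref{ultra} with $y=p$ gives
\[
-T_k^{-1}\log d(x,p)=\pi_k(x)\wedge\hat p+o(1).
\]
Moreover $\log H_i=2\sum_p\alpha_{p,i}\log d(\cdot,p)+O(1)$. Together with \eqref{pot}, this yields
\begin{equation}\label{height}
T_k^{-1}\log\big(d_k^2f_i^k\big)=w_i\circ\pi_k+o(1)\qquad\text{uniformly on }\{d_k\ge e^{-KT_k}\}.
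\end{equation}

Let $\tau=(a,s)$ with $0<s<K$. Since $N$ is fixed, there are points $y_k$ with $d(y_k,x_k^a)=e^{-sT_k}$ and $d_k(y_k)\ge ce^{-sT_k}$. They satisfy $\pi_k(y_k)\to\tau$. By \eqref{harnack} and \eqref{height}, $w(\tau)\le0$. By continuity, $w\le0$ on $\cT$.

Next fix $i\in I$ and $\delta>0$, and consider the open set $O=\{w_i<-2\delta\}$. By \eqref{tiny} and \eqref{height},
\[
\nu_i^k(O)\le o(1)+e^{-\delta T_k}\int_{\{d_k\ge e^{-KT_k}\}}d_k^{-2}\dd V\le o(1)+CT_ke^{-\delta T_k}\to0 .
\]
Thus $\nu_i(O)=0$. As $\delta$ is arbitrary, (M3) holds.

\medskip
\noindent\textbf{Step 4.} We verify (M1). Let $\tau=(a,s)$ be a point of a branch that is not an atom of $\nu$, and put $r_k=e^{-sT_k}$. If $\tau$ lies on the segment marked with $p$, we take $a$ to be the index of $p$. Otherwise $(a,K)\wedge\hat p<s$ for all $p\in\cS$, and so $\dist(x_k^a,\cS)/r_k\to\infty$.

Taking $y=x_k^a$ in \eqref{ultra}, we get $L_k(d(x,x_k^a))=\pi_k(x)\wedge(a,K)+o(1)$. Fix $t>0$ and a small $\delta>0$. For large $k$,
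\[
\pi_k^{-1}\{\tau'\mid\tau'\wedge(a,K)>s+\delta\}\subseteq B(x_k^a,tr_k)\subseteq\pi_k^{-1}\{\tau'\mid\tau'\wedge(a,K)\ge s-\delta\}.
\]
The first subset of $\cT$ is open and the second is closed. Since $\tau$ is neither an atom nor a point of ramification, the $\nu$-measures of both tend to $\sigma(\tau)$ as $\delta\to0$. Hence \eqref{fast} holds with $\sigma=\sigma(\tau)$, and Proposition \ref{poho} gives $Q_\mu(\sigma(\tau))=0$.

\medskip
\noindent\textbf{Step 5.} By Steps 1--4, $\nu$ is a balanced measure with $2\pi\nu(\cT)=\rho$. Lemmas \ref{nochatter} and \ref{average} show that $\rho\in\Gamma$.

If the estimate of Theorem \ref{T1} failed, there would be a sequence as above with $\rho^k\to\rho\in\mathcal K$. This contradicts $\mathcal K\cap\Gamma=\emptyset$, and the theorem is proved. \qed

\section{The degree and Onsager's equation}\label{S5}

In this section $\cS=\emptyset$. On the space $E=H^1(M)^n$, define
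\[
F(u)_i=\sum_{j\in I}a_{ij}\rho_j\,\frac{\int_MG(\cdot,y)h_j(y)e^{u_j(y)}\dd V(y)}{\int_Mh_je^{u_j}\dd V}.
\]
This map is compact by the Moser--Trudinger inequality, and its fixed points are the solutions of \eqref{sys}. For $\rho\notin\Gamma$, they form a bounded subset of $E$ by Theorem \ref{T1}. The number $d_\rho$ is the degree of $\mathrm{Id}-F$ on a large ball $B$ centered at $0$. Any two choices of $(g,h)$ are joined by a path, and Theorem \ref{T1} is uniform along it. So $d_\rho$ does not depend on $g$ or $h$.

Symmetries have been used before to find the parity of such degrees, for instance in \cite{Je}. We need the following classical congruence. Let a finite group $\mathbf G$, whose order is a power of the prime $q$, act on $E$ by linear isometries. If a compact map $F$ commutes with the action and has no fixed point on $\partial B$, then
\begin{equation}\label{cong}
\deg(\mathrm{Id}-F,B,0)\equiv\deg\big((\mathrm{Id}-F)|_{E^{\mathbf G}},B\cap E^{\mathbf G},0\big)\pmod q,
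\end{equation}
where $E^{\mathbf G}$ is the subspace of invariant elements. In finite dimensions this is contained in \cite[Chapter II]{tD}. For the action used below, one reduces to that case by projecting onto a large finite sum of eigenspaces of $\Delta_g$.

\begin{proof}[Proof of Theorem \ref{T3}]
Since $m$ divides $\kappa-1$, the surface $M$ is a cyclic unramified cover of degree $m$ of a surface $M'$ of genus $1+(\kappa-1)/m$. Let $\mathbf G$ be the group of deck transformations. We may take $h_i\equiv1$ and let $g$ be invariant under $\mathbf G$. Then $F$ commutes with $\mathbf G$.

For $0<t\le1$, the invariant fixed points of $tF$ are the solutions of \eqref{sys} on $M'$, rescaled to area one, with parameter $t\rho/m$. We claim that they are bounded uniformly in $t$.

If $\sigma\ne0$ and $0\le\sigma\le\rho/(2\pi m)$, then \eqref{large} gives $(A\sigma)_i<4$ for all $i$, and hence $Q_{\one}(\sigma)<0$. So $t\rho/m\notin\Gamma$ for $0<t\le1$. Theorem \ref{T1} then gives the bound for $t$ away from $0$.

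Now let $t$ be so small that $t\sum_j|a_{ij}|\rho_j\le\pi m$ for all $i$. By \eqref{green}, \eqref{rep} and Jensen's inequality,
\[
e^{2|u_i(x)|}\le C\int_{M'}\frac{\mathrm d\omega_i(y)}{d(x,y)}
\]
for some probability measure $\omega_i$. The densities are therefore bounded in $L^2$, and $u$ is bounded. This proves the claim.

By homotopy to $t=0$, the right side of \eqref{cong} equals $1$. Thus $d_\rho\equiv1\pmod q$. If $\kappa=1$, this holds for all large primes $q$, so $d_\rho=1$. Finally, only finitely many positive integers have all their prime power divisors below a given bound. Hence $d_\rho\ne0$ for all but finitely many $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $a_{ij}=\gamma_i\gamma_j$ and $\rho=\lambda(P_1,\dots,P_n)$. If $\psi$ solves \eqref{ons}, then $u_i=\gamma_i\psi$ solves \eqref{sys}. By \eqref{rep}, every solution of \eqref{sys} arises in this way. Put
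\[
\Lambda=\{\lambda>0\mid\lambda(P_1,\dots,P_n)\in\Gamma\}.
\]
The matrix $A$ is positive semidefinite. By Theorem \ref{T2}, $\Lambda$ has finitely many points in each bounded interval. The remaining statements follow from Theorems \ref{T1} and \ref{T3}.
\end{proof}

\begin{rmk}
For two intensities $(1,-\gamma)$, with any real $\gamma>0$, the critical set has the same shape as in the integrable cases. The vector $z=(\gamma,1)$ satisfies $Az=0$, so (B2) gives $z\cdot w_v<0$ for every $v\ne o$. By (B3), $\beta_v$ has at most one nonzero entry. Thus $\sigma_v$ is obtained from the sum of the vectors $\sigma_{v'}$ over the children $v'$ of $v$ by changing at most one coordinate, so as to reach the parabola
\[
(\sigma_1-\gamma\sigma_2)^2=4(\sigma_1+\sigma_2).
\]
This leaves finitely many choices at each vertex. At a vertex with a single child, the only nontrivial steps are $\mathfrak R_1$ and $\mathfrak R_2$. By \eqref{length} we have $w_o\ne0$, so $\beta_{o,i}=0$ for some $i$. With Proposition \ref{finite}, it follows that $\Gamma$ is contained in a locally finite union of lines $\{\rho_1=\mathrm{const}\}$ and $\{\rho_2=\mathrm{const}\}$ in each bounded region.
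\end{rmk}

\end{document}
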